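\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Failure of uniform refinement]{A short proof of the failure of
uniform refinement for congruences of free lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plo\v s\v cica, T\r uma, and Wehrung showed that a free lattice on
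$\aleph_2$ or more generators in a non-distributive variety never has the
same congruence lattice as a sectionally complemented lattice. We give a
short, self-contained proof of their theorem and of its corollaries. In
place of the congruence computations of the earlier proofs, we use three
homomorphisms onto the two-element chain and one element with two
complements.
\end{abstract}

\maketitle

\section*{Introduction}

Dilworth's \emph{Congruence Lattice Problem} asked whether each distributive
semilattice with zero can be represented as the semilattice $\C(L)$ of
compact congruences of a lattice $L$. Wehrung \cite{CLP} answered it in the
negative. A related question goes back to Gr\"atzer and Schmidt
\cite[Problem~1]{GrSc62}: given a lattice $L$, is there a \emph{sectionally
complemented} lattice $K$ with $\C(K)\cong\C(L)$?

Building on \cite{Wehr1,Wehr2}, Plo\v s\v cica, T\r uma, and Wehrung
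\cite{PTW} proved that there is no such $K$ if $L$ is free on at least
$\aleph_2$ generators in a non-distributive variety. Their main theorem
\cite[Theorem~3.3]{PTW} says that the \emph{weak uniform refinement
property} (WURP) fails in $\C(B)$, where $B$ is a free product of
two-element chains with bounds added. The conclusion was extended from
sectionally complemented lattices to lattices with permutable congruences in
\cite{TuWe}, and to arbitrary algebras with almost permutable congruences by
R\r u\v zi\v cka, T\r uma, and Wehrung \cite{RTW}.

The first of these extensions invokes the proof in \cite{PTW}, and the
second adapts it. That proof maps the congruences supplied by the WURP into
the congruence lattice of an $18$-element distributive lattice. It
determines their images there, by an intersection formula that comes from
Boolean envelopes, and then transports the resulting expressions to $M_3$ or
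$N_5$ and evaluates them. In the present paper all these steps are removed.
We obtain the main theorem of \cite{PTW} (Theorem~\ref{T:Main}), its three
corollaries (Section~\ref{S:Cons}), and the stronger
\cite[Theorem~3.6]{RTW}, without computing any congruence.

The plan is as follows. From \cite{PTW} we keep the lattice $B$, the
decompositions of its largest congruence, the use of Kuratowski's free set
theorem \cite{Kura51}, and a certain homomorphism from $B$ to $M_3$ or
$N_5$. The new step is to place this homomorphism in a family $f_{x,y,z}$
with three parameters, and to ask only whether a given congruence lies in
the kernel of $f_{x,y,z}$. At $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$ the answer
can be read off the refinement axioms. For each of the three congruences
involved, Kuratowski's theorem makes the answer independent of one
parameter, and a contradiction follows in a few lines. Testing congruences
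against kernels is related to the topological viewpoint that
Plo\v s\v cica \cite{Plos} takes for the varieties generated by the
lattices $M_n$.

The whole proof of the main theorem is in Section~\ref{S:Main}, which uses
only Definition~\ref{D:Ref} from Section~\ref{S:Ref}. The other facts in
Section~\ref{S:Ref} are known. They serve for the corollaries, and we prove
them so that nothing has to be imported from the papers above.

\section*{Notation and terminology}

By a semilattice we mean a join-semilattice. For an algebra $A$, we write
$\C(A)$ for the semilattice of its compact (that is, finitely generated)
congruences, $\Theta(x,y)$ for the congruence generated by $(x,y)$, and
$\one$ for the largest congruence. A homomorphism $\pi\colon A\to A'$
induces a semilattice homomorphism $\C(\pi)\colon\C(A)\to\C(A')$, which
takes a congruence to the congruence generated by its image. The algebra $A$
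has \emph{permutable congruences} if $\alpha\vee\beta=\alpha\circ\beta$ for
all its congruences $\alpha$, $\beta$.

A semilattice homomorphism $\mu\colon S\to T$ is \emph{weak-distributive} if
each equality $\mu(e)=a\vee b$ lifts to an equality $e=a'\vee b'$ with
$\mu(a')\leq a$ and $\mu(b')\leq b$.

We use three textbook facts \cite{Grat78}. A non-distributive lattice has a
sublattice isomorphic to $M_3$ or $N_5$. The congruence lattice of a lattice
is distributive. Finally, if $u\leq v$ in a lattice and
$(u,v)\in\alpha\vee\beta$ for congruences $\alpha$ and $\beta$, then there is
a chain $u=w_0\leq\dots\leq w_n=v$ with each $(w_l,w_{l+1})$ in $\alpha$ or
in $\beta$.

\section{Refinement properties; permutable congruences}\label{S:Ref}

\begin{definition}\label{D:Ref}
A semilattice $S$ has the \emph{symmetric refinement property} (SRP) at an
element $e$ if, whenever $a_i\vee b_i=e$ for all $i$ in a set $I$, there are
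$c_{ij}\in S$ such that, for all $i,j,k\in I$,
\begin{itemize}
\item[(R1)] $c_{ij}\leq a_i\vee a_j$ and $c_{ij}\leq b_i\vee b_j$;
\item[(R2)] $e\leq c_{ij}\vee a_j\vee b_i$;
\item[(R3)] $c_{ik}\leq c_{ij}\vee c_{jk}$.
\end{itemize}
The WURP at $e$ is obtained by strengthening (R1) to $c_{ij}\leq a_i$ and
$c_{ij}\leq b_j$. We omit ``at $e$'' when the property holds at all
elements.
\end{definition}

Thus \emph{the WURP implies the SRP}. In both cases (R2) is automatically an
equality, so our WURP is that of \cite{PTW}. The SRP is essentially the case
$m=1$ of the property $\mathrm{WURP}^=$ of \cite[Definition~2.1]{RTW}. The
two parts of the next proposition come from \cite[Proposition~1.4]{PTW} and
\cite[Theorem~2.3]{RTW}.

\begin{proposition}\label{P:SRP}
The SRP holds in
\begin{itemize}
\item[\rm(a)] every distributive lattice;
\item[\rm(b)] $\C(A)$, for every algebra $A$ with permutable congruences.
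\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $c_{ij}=a_i\wedge b_j$. Then (R1) is clear, while (R2) and (R3)
follow from
\[
(a_i\wedge b_j)\vee a_j\vee b_i=(a_i\vee a_j\vee b_i)\wedge
(b_j\vee a_j\vee b_i)=e
\]
and $a_i\wedge b_k=a_i\wedge b_k\wedge(b_j\vee a_j)\leq
(a_i\wedge b_j)\vee(a_j\wedge b_k)$.

(b) Let $\ba_i\vee\bb_i=\bigvee_{l<n}\Theta(x_l,y_l)$ for all $i$. Choose
$z_{il}\in A$ with $(x_l,z_{il})\in\ba_i$ and $(z_{il},y_l)\in\bb_i$, and
set $\bc_{ij}=\bigvee_{l<n}\Theta(z_{il},z_{jl})$. The paths
$z_{il},x_l,z_{jl}$ and $z_{il},y_l,z_{jl}$ give (R1). The path
$x_l,z_{jl},z_{il},y_l$ gives (R2), and the path $z_{il},z_{jl},z_{kl}$
gives (R3).
\end{proof}

\begin{lemma}[{cf.\ \cite[Propositions 1.2 and 2.3]{Wehr2}}]\label{L:WD}
\hfill
\begin{itemize}
\item[\rm(a)] If $\mu\colon S\to T$ is weak-distributive and $S$ has the SRP
at $e$, then $T$ has the SRP at $\mu(e)$.
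\item[\rm(b)] If $\pi$ is a surjective homomorphism of lattices, then
$\C(\pi)$ is weak-distributive.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lift each equality $\mu(e)=a_i\vee b_i$ to $e=a'_i\vee b'_i$, and take
$c'_{ij}$ satisfying (R1)--(R3) for the lifted families. Then
$c_{ij}=\mu(c'_{ij})$ will do.

(b) Let $\C(\pi)(\be)=\ba\vee\bb$. As $\pi$ is onto,
$\be\subseteq\pi^{-1}(\ba\vee\bb)=\pi^{-1}\ba\vee\pi^{-1}\bb$. By
distributivity, $\be=(\be\cap\pi^{-1}\ba)\vee(\be\cap\pi^{-1}\bb)$. Since
$\be$ is compact, the two joinands can be shrunk to compact congruences
whose join is still $\be$.
\end{proof}

A lattice is \emph{congruence splitting} \cite{Wehr2} if, whenever $u\leq v$
and $\Theta(u,v)=\alpha_0\vee\alpha_1$, there are $x_0,x_1\in[u,v]$ with
$x_0\vee x_1=v$, $(u,x_0)\in\alpha_0$, and $(u,x_1)\in\alpha_1$. The
following implications are due to Wehrung \cite[Proposition~3.2]{Wehr2} and
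to T\r uma and Wehrung \cite[Section~1]{TuWe}.

\begin{proposition}\label{P:Split}
A sectionally complemented lattice is congruence splitting, and a congruence
splitting lattice has permutable congruences.
\end{proposition}

\begin{proof}
Let $u\leq v$ and $\Theta(u,v)=\alpha_0\vee\alpha_1$ in a sectionally
complemented lattice. Take a chain $u=w_0\leq\dots\leq w_n=v$ with
$(w_l,w_{l+1})\in\alpha_{\nu(l)}$, where $\nu(l)\in\{0,1\}$. Let $d_l$ be a
complement of $w_l$ in $[0,w_{l+1}]$. Meeting with $d_l$ gives
$(0,d_l)\in\alpha_{\nu(l)}$. Hence we may take for $x_\nu$ the join of $u$
and all $d_l$ with $\nu(l)=\nu$.

Now consider a congruence splitting lattice. If $u\leq v$ and
$(u,v)\in\alpha\vee\beta$, then $\Theta(u,v)$ is the join of its
intersections with $\alpha$ and $\beta$. Splitting gives $(u,x_0)\in\alpha$
and $(x_0,v)=(x_0\vee u,x_0\vee x_1)\in\beta$, so $(u,v)\in\alpha\circ\beta$.
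For an arbitrary pair $(x,y)\in\alpha\vee\beta$, put $v=x\vee y$. By the
case just treated, there are $g$ and $h$ with
$x\mathrel{\alpha}g\mathrel{\beta}v$ and
$y\mathrel{\beta}h\mathrel{\alpha}v$. Then
$x\mathrel{\alpha}(g\wedge h)\mathrel{\beta}y$.
\end{proof}

\section{An element with two complements}\label{S:Main}

In this section $\V$ is a non-distributive variety of lattices and $X$ is a
set with $|X|\geq\aleph_2$. Let $B=\B_{\V}(X)$ be the free product in $\V$
of chains $s_l<t_l$ ($l\in X$), with new bounds $0$ and $1$ adjoined. All
homomorphisms in this section preserve $0$ and $1$.

Choose $M\in\{M_3,N_5\}$ in $\V$. Name the elements of $M$ as $0,p,q,r,1$,
in such a way that
\[
p\text{ and }r\text{ are complements of }q,\qquad\text{and}\qquad r\nleq p.
\]
So $p,q,r$ are the atoms if $M=M_3$, and $p<r$ if $M=N_5$.

The compact congruences
\[
\ba_l=\Theta(0,s_l)\vee\Theta(t_l,1),\qquad\bb_l=\Theta(s_l,t_l)
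\qquad(l\in X)
\]
satisfy $\ba_l\vee\bb_l=\one$. Assume that there are $\bc_{lm}\in\C(B)$
($l,m\in X$) satisfying (R1)--(R3) for these families, with $e=\one$. Each
$\bc_{lm}$ is generated by finitely many pairs. Choose a finite set
$\Phi(l,m)\subseteq X$ such that the entries of these pairs are terms in
$0$, $1$, and the $s_n$, $t_n$ with $n\in\Phi(l,m)$. The next lemma is an
instance of Kuratowski's theorem \cite{Kura51}, with its usual proof.

\begin{lemma}\label{L:Free}
There are distinct $i,j,k\in X$ such that $i\notin\Phi(j,k)$,
$j\notin\Phi(i,k)$, and $k\notin\Phi(i,j)$.
\end{lemma}

\begin{proof}
Take $Y\subset Z\subset X$ with $|Y|=\aleph_0$ and $|Z|=\aleph_1$. Pick
$k\in X\setminus Z$ outside all $\Phi(l,m)$ with $l\in Y$, $m\in Z$. Then
pick $j\in Z\setminus Y$ outside all $\Phi(l,k)$ with $l\in Y$. Finally,
pick $i\in Y\setminus\Phi(j,k)$. These three steps exclude at most
$\aleph_1$, countably many, and finitely many elements, respectively.
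\end{proof}

Fix such $i$, $j$, $k$. For $x,y,z\in M$, let $f_{x,y,z}\colon B\to M$ be
the homomorphism with
\[
(s_i,t_i)\mapsto(0,x),\qquad(s_j,t_j)\mapsto(y,1),\qquad
(s_k,t_k)\mapsto(0,z),
\]
and $(s_l,t_l)\mapsto(0,0)$ for all other $l$. Write $\kappa(x,y,z)$ for its
kernel. Since $k\notin\Phi(i,j)$, the values of $f_{x,y,z}$ on the
generating pairs of $\bc_{ij}$ do not depend on $z$. The other two indices
behave in the same way, so that
\begin{equation}\label{Eq:Indep}
\begin{aligned}
&\text{whether }\bc_{ij}\subseteq\kappa(x,y,z)
  \text{ does not depend on }z,\\
&\text{whether }\bc_{jk}\subseteq\kappa(x,y,z)
  \text{ does not depend on }x,\\
&\text{whether }\bc_{ik}\subseteq\kappa(x,y,z)
  \text{ does not depend on }y.
\end{aligned}
\end{equation}
The kernel of a homomorphism contains $\ba_l$ if $(s_l,t_l)\mapsto(0,1)$,
and it contains $\bb_l$ if $s_l$ and $t_l$ have the same image. Hence
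\begin{equation}\label{Eq:Points}
\ba_i,\ba_j\subseteq\kappa(1,0,0);\qquad
\bb_i,\bb_j,\bb_k\subseteq\kappa(0,1,0);\qquad
\bb_i,\ba_j,\ba_k\subseteq\kappa(0,0,1).
\end{equation}

\begin{lemma}\label{L:Ker}
The kernels satisfy
\begin{align*}
\kappa(p,q,0)&=\kappa(1,0,0)\cap\kappa(0,1,0),\\
\kappa(0,q,r)&=\kappa(0,0,1)\cap\kappa(0,1,0),\\
\kappa(p,0,r)&\subseteq\kappa(0,0,1).
\end{align*}
\end{lemma}

\begin{proof}
The range of $f_{p,q,0}$ is $\{0,p,q,1\}\cong\{0,1\}^2$. Composing with the
two projections gives $f_{1,0,0}$ and $f_{0,1,0}$, as one sees on the
generators. This is the first equality, and the second follows likewise from
$\{0,r,q,1\}\cong\{0,1\}^2$. The range of $f_{p,0,r}$ is the square or chain
$\{0,p,r,1\}$. As $r\nleq p$, it has a homomorphism onto $\{0,1\}$ with
$p\mapsto0$ and $r\mapsto1$, and the composite is $f_{0,0,1}$.
\end{proof}

By (R1), \eqref{Eq:Points}, and Lemma~\ref{L:Ker},
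\begin{align*}
\bc_{ij}&\subseteq(\ba_i\vee\ba_j)\cap(\bb_i\vee\bb_j)
\subseteq\kappa(1,0,0)\cap\kappa(0,1,0)=\kappa(p,q,0),\\
\bc_{jk}&\subseteq(\ba_j\vee\ba_k)\cap(\bb_j\vee\bb_k)
\subseteq\kappa(0,0,1)\cap\kappa(0,1,0)=\kappa(0,q,r).
\end{align*}
By \eqref{Eq:Indep}, both congruences lie in $\kappa(p,q,r)$. By (R3), so
does $\bc_{ik}$. Using \eqref{Eq:Indep} and Lemma~\ref{L:Ker} once more, we
get
\[
\bc_{ik}\subseteq\kappa(p,0,r)\subseteq\kappa(0,0,1).
\]
Now (R2) and \eqref{Eq:Points} give
$\one=\bc_{ik}\vee\ba_k\vee\bb_i\subseteq\kappa(0,0,1)$. This is impossible,
because $f_{0,0,1}$ separates $0$ from $1$. The contradiction establishes
the main theorem.

\begin{theorem}\label{T:Main}
If $\V$ is a non-distributive variety of lattices and $|X|\geq\aleph_2$,
then the SRP fails at $\one$ in $\C(\B_{\V}(X))$. In particular, so does the
WURP.\qed
\end{theorem}

\begin{remark}
The property $\mathrm{WURP}^=$ of \cite{RTW} allows the index set to be
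covered by finitely many subsets, and requires (R1) and (R2) only within
each of them. One of the subsets of $X$ then has at least $\aleph_2$
elements, and the proof of Lemma~\ref{L:Free} finds $i,j,k$ inside it. The
rest of the argument is unchanged, so it also proves
\cite[Theorem~3.6]{RTW}: $\mathrm{WURP}^=$ fails at $\one$ in
$\C(\B_{\V}(X))$.
\end{remark}

\section{Consequences for other lattices and for rings}\label{S:Cons}

We now deduce Corollaries 4.1--4.3 of \cite{PTW}, in the more general form
that they take in \cite{RTW} for permutable congruences.

\begin{corollary}\label{C:Onto}
Let $\V$ be a non-distributive variety of lattices. Suppose that a lattice
$L$ has a homomorphism onto a free, or free bounded, lattice of $\V$ on at
least $\aleph_2$ generators. Then the SRP and the WURP fail at some element
of $\C(L)$, and they fail at $\one$ if $\one$ is compact. Consequently,
\begin{itemize}
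\item[\rm(a)] $\C(L)\not\cong\C(A)$ for every algebra $A$ with permutable
congruences, and in particular for every congruence splitting lattice $A$;
\item[\rm(b)] $\C(L)$ is not the image of a distributive lattice under a
weak-distributive homomorphism. In particular, it does not satisfy the
sufficient condition for representability of Schmidt \cite{Schm68}.
\end{itemize}
\end{corollary}

\begin{proof}
Let $B=\B_{\V}(X)$ with $|X|=\aleph_2$, and put $E=B\setminus\{0,1\}$, so
that $E\in\V$. Every finite subset of $B$ lies in a sublattice
$\{0\}\cup[a,b]\cup\{1\}$ with $a\leq b$ in $E$. This sublattice embeds into
the product of $E$ with a three-element chain, via $0\mapsto(a,0)$,
$x\mapsto(x,1)$, $1\mapsto(b,2)$. Hence $B\in\V$. As $|B|=\aleph_2$, the
given free lattice maps onto $B$, and we obtain a surjective homomorphism
$\pi\colon L\to B$.

Choose $u,v\in L$ with $\pi(u)=0$ and $\pi(v)=1$. Any compact congruence
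$\be\supseteq\Theta(u,v)$ has $\C(\pi)(\be)=\one$. By Lemma~\ref{L:WD} and
Theorem~\ref{T:Main}, the SRP fails at $\be$, and therefore so does the
WURP. Statement (a) now follows from Propositions~\ref{P:SRP}(b)
and~\ref{P:Split}, and statement (b) from Proposition~\ref{P:SRP}(a) and
Lemma~\ref{L:WD}(a).
\end{proof}

An isomorphism of congruence lattices preserves compactness. Thus the case
where $L$ itself is free gives the answer to the question of Gr\"atzer and
Schmidt.

\begin{corollary}\label{C:Free}
Let $F$ be a free, or free bounded, lattice on at least $\aleph_2$
generators in a non-distributive variety. No congruence splitting lattice,
and hence no sectionally complemented lattice, has its congruence lattice
isomorphic to that of $F$.\qed
\end{corollary}

\begin{corollary}\label{C:Ring}
For $F$ as in Corollary~\ref{C:Free}, $\C(F)$ is not isomorphic to the
semilattice of finitely generated two-sided ideals of any ring, whether von
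Neumann regular or not.
\end{corollary}

\begin{proof}
For a ring $R$ this semilattice is isomorphic to $\C(R)$, and $R$ has
permutable congruences. Apply Corollary~\ref{C:Onto}(a).
\end{proof}

The cardinal $\aleph_2$ enters the proof of Theorem~\ref{T:Main} only
through Lemma~\ref{L:Free}, and it cannot be lowered: every distributive
semilattice with zero of size at most $\aleph_1$ is isomorphic to $\C(K)$
for a relatively complemented lattice $K$ with zero \cite{GLW}. If one asks
instead for a congruence-preserving \emph{extension} with permutable
congruences, then there are counterexamples of size $\aleph_1$
\cite[Chapter~5]{GiWe}. That result is not covered by the argument given
here.

\end{document}
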